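\documentclass[12pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\C}{\mathsf C}
\newcommand{\LB}{\lambda_{\mathrm B}}
\newcommand{\pc}{p_{\mathrm{crit}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\RCE}{\mathrm{RCE}}
\newcommand{\Sh}{\mathrm S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
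\newcommand{\ist}{\int_s^t\!\!\int}
\DeclareMathOperator{\dv}{div}

\title{Discrete-to-continuum limit for reaction-diffusion systems of arbitrary order via EDP convergence and renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study lattice approximations of mass-action reaction-diffusion systems with detailed balance on the $d$-dimensional torus. Heinze, Mielke, and Stephan proved convergence of the associated cosh-type gradient systems for reactions of order at most $1+2/d$. For Lipschitz equilibrium densities we remove this restriction entirely. The limit is a gradient system whose continuity equation holds in a renormalized sense, and it satisfies an exact chain rule. Discrete solutions with bounded initial energy converge, along subsequences, to renormalized solutions that obey the energy-dissipation balance. The ordinary continuity equation is retained if one side of each reaction has order at most $1+2/d$, and this exponent is sharp.
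\end{abstract}

\section{Introduction}

This paper concerns the convergence of spatial discretizations of reaction-diffusion systems with mass-action kinetics of any order. Finitely many species $\mathrm X_i$, $i\in I$, diffuse on the torus $\T=\R^d/\mathbb Z^d$ and take part in finitely many reactions
\[
\sum_{i\in I}\alpha^r_i\mathrm X_i\rightleftharpoons\sum_{i\in I}\beta^r_i\mathrm X_i,\qquad \alpha^r,\beta^r\in[0,\infty)^I,\quad r\in R.
\]
If detailed balance holds with respect to positive densities $\omega=(\omega_i)_{i\in I}$, the concentrations solve
\begin{equation}\label{RDS}
\partial_t\rho_i=\delta_i\dv\Big(\omega_i\nabla\frac{\rho_i}{\omega_i}\Big)+\sum_{r\in R}\gamma^r_i\,\bar\kappa_r\Big(\Big(\frac\rho\omega\Big)^{\beta^r}-\Big(\frac\rho\omega\Big)^{\alpha^r}\Big).
\end{equation}
Here $\gamma^r=\alpha^r-\beta^r$, $\bar\kappa_r=\kappa_r\omega^{(\alpha^r+\beta^r)/2}$, and $\rho^\alpha=\prod_i\rho_i^{\alpha_i}$ with $0^0=1$.

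For reactions of high order no $L^1$ bound on the reaction terms is known in general, see \cite{Pie10,Fis17}. Fischer \cite{Fis15} constructed global solutions nevertheless, by adapting the renormalized solutions of DiPerna and Lions \cite{DL89}. He also proved an entropy inequality and weak-strong uniqueness for them \cite{Fis17}. We refer to \cite{HoT26} for later developments of this theory.

System \eqref{RDS} is also a gradient flow of the relative entropy, for a quadratic \cite{Mie11} or a cosh-type \cite{MPPR17} dissipation. This allows one to pass to limits in the energy-dissipation principle (EDP), in the spirit of \cite{SS04}. Discrete-to-continuum limits of cosh-type systems were obtained in \cite{HrT23} for random walks and in \cite{HMS26} for the porous medium equation. The work closest to ours is that of Heinze, Mielke, and Stephan \cite{HMS25}, who treat \eqref{RDS} on uniform lattices. With $\pc=1+2/d$, they prove compactness and a lower limit for the dissipation functionals \cite[Thm.~4.7]{HMS25} if
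\begin{equation}\label{H1}
\tfrac12|\alpha^r+\beta^r|_1\le\pc\quad\text{for all }r.
\end{equation}
They prove a chain rule inequality and convergence of solutions \cite[Thm.~4.8, Cor.~4.9]{HMS25} if
\begin{equation}\label{H2}
|\alpha^r|_1,\ |\beta^r|_1\le\pc\quad\text{and}\quad\tfrac12|\alpha^r+\beta^r|_1<\pc\quad\text{for all }r.
\end{equation}
For $d=3$, condition \eqref{H2} already excludes $\mathrm X_1+\mathrm X_2\rightleftharpoons\mathrm X_3$. Outside these ranges their analysis needs a priori $L^\infty$ bounds. It also leaves open whether the limits, which are defined by an energy-dissipation balance (EDB), solve \eqref{RDS} in a weak sense.

We show that no growth condition is needed when $\omega$ is Lipschitz, in particular when it is constant. There are three main results, stated in Section~\ref{s:main}.

The first, Theorem~\ref{t:conv}, gives compactness and the lower limit for all networks and all dimensions. It applies to arbitrary discrete curves of bounded energy and dissipation. The limit functionals are those of \cite{HMS25}, but the continuity equation is renormalized. This change cannot be avoided: for every order above $\pc$, Proposition~\ref{p:sharp} exhibits a limit whose reaction flux is not integrable.

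The second, Theorem~\ref{t:chain}, is a chain rule identity for the renormalized continuity equation. It implies that EDB solutions and renormalized solutions are the same. In particular, in the present setting the entropy inequality of \cite[Prop.~5]{Fis17} is always an equality. Together the two theorems give convergence of the discrete solutions, of their energies, and of their dissipations, without well-preparedness of the data (Corollary~\ref{c:sol}).

The third, Theorem~\ref{t:pv}, shows that the limits also solve \eqref{RDS} in the sense of distributions, provided that the reaction term is read as an improper integral over the sublevel sets of the energy density.

In \cite{HMS25} the density $\omega$ is only assumed to be continuous. In that generality we replace \eqref{H1} and \eqref{H2} by the weaker conditions $q_*\le\pc$ and $q_*<\pc$, respectively, where
\[
q_r=\min\{|\alpha^r|_1,|\beta^r|_1\},\qquad q_*=\max_rq_r.
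\]
The limits of solutions are then weak solutions. Our statements therefore contain the three results of \cite{HMS25} quoted above.

Several ideas are borrowed. The lattice model, the functionals, and the overall scheme come from \cite{HMS25}, and the dual treatment of the diffusive flux comes from \cite{HrT23}. Truncating all species at once and showing that the resulting defect vanishes is the method of \cite{Fis15}. Logarithmic cut-offs, and their application to the entropy density, are taken from \cite{Fis17}. Controlling one side of a reaction by the other side and the dissipation goes back to \cite{DL89}. The main new step is Lemma~\ref{l:comm}, which bounds the truncation defect on the lattice for fluxes that obey no constitutive law and have only a cosh-type bound. The chain rule must likewise handle reaction terms that have no sign.

Section~\ref{s:strat} explains the strategy, Section~\ref{s:GS} introduces the gradient systems, and Section~\ref{s:main} states the results. Section~\ref{s:conv} proves the convergence theorem and Section~\ref{s:chain} the chain rules and their consequences. The counterexample is in the appendix.

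\section{Abstract strategy}\label{s:strat}

The discussion in this section is formal. A gradient system in continuity equation format \cite{PS23,HMS25} consists of an energy $\cE$, a dissipation functional $\cD$, and a linear equation that links states to fluxes. Here this equation is
\begin{equation}\label{formalCE}
\partial_t\rho_i+\dv f_i=\sum_r\gamma^r_ij_r .
\end{equation}
The chain rule for $\cE$ and Young's inequality show that $\cL=\cE(\rho(T))-\cE(\rho(0))+\cD$ is nonnegative along \eqref{formalCE}, and that it vanishes exactly on solutions. If discrete solutions converge and $0=\liminf L_N\ge\cL$, the limit is thus a solution.

For general networks, finite dissipation gives two pieces of information on $j_r$. It is integrable on sets where $\rho$ is bounded, and its product with the affinity $\gamma^r\cdot\log(\rho/\omega)$ is integrable everywhere.

By the first fact, \eqref{formalCE} still determines the time derivative of $\int\xi(x,\rho)$ for compactly supported $\xi$. We take this as the definition of the continuity equation. It contains products of fluxes and gradients, which converge only weakly, so its stability under the lattice limit needs a proof.

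The second fact dictates how to approximate $\cE$. If $h$ is the energy density and $\xi=\theta(h)$, then $j_r$ appears only in its product with the affinity. The price is a diffusive error of relative size $h\log h\,|\theta''(h)|$ at large $h$. Since $\int^\infty\mathrm dy/(y\log y)=\infty$, we can let $\theta'$ drop from $1$ to $0$ while keeping this factor bounded.

\section{Gradient systems for the reaction-diffusion system}\label{s:GS}

Throughout, $\delta_i,\kappa_r>0$ and $\omega\in C(\T;(0,\infty)^I)$. We fix $T>0$ and set $\OT=(0,T)\times\T$. We write $\int$ for integration over $\T$ and $\iint$ for integration over $\OT$. Further,
\[
\LB(y)=y\log y-y+1,\qquad\sigma_r(\rho)=\kappa_r\rho^{(\alpha^r+\beta^r)/2}.
\]
A family is called equi-integrable if it is bounded in $L^1$ and uniformly integrable. By $\phi_\eps$ we denote an even, nonnegative, smooth mollifier on $\T$.

\subsection{Discrete gradient systems}

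Let $\C^*(\zeta)=4\cosh(\zeta/2)-4$ and $\C(s|w)=\sup_{\zeta\in\R}\{s\zeta-w\C^*(\zeta)\}$ for $w\ge0$. This function is convex in $s$, non-increasing in $w$, and jointly $1$-homogeneous. Moreover, $\C(s|0)=\infty$ for $s\neq0$.

\begin{lemma}[Properties of $\C$]\label{l:C}
For $N\ge1$, $w\ge0$, and $a,b>0$ we have
\begin{gather}
|s\zeta|\le\C(s|w)+w\C^*(\zeta),\qquad
|s\zeta|\le\C(Ns|N^2w)+\tfrac w2\zeta^2\cosh\tfrac{\zeta}{2N},\label{Y}\\
\C(s|w)\le\C(Ns|N^2w)\le\tfrac{s^2}{2w},\qquad\C(s+s'|w)\le2\C(s|w)+2\C(s'|w),\label{Cb}\\
\pm s\log\tfrac ab\le\C(s|\sqrt{ab})+2(\sqrt a-\sqrt b)^2,\quad\text{with equality iff }s=\pm(a-b).\label{F}
\end{gather}
If $\iint\C(g^N|w^N)$ is bounded and $(w^N)$ is equi-integrable, then $(g^N)$ is equi-integrable.
\end{lemma}

\begin{proof}
The power series of $\C^*$ gives $\zeta^2/2\le N^2\C^*(\zeta/N)\le\min\{\C^*(\zeta),\frac12\zeta^2\cosh\frac\zeta{2N}\}$. This yields \eqref{Y} and the first part of \eqref{Cb}. The second part follows from convexity and $\C(2s|w)\le\C(4s|4w)=4\C(s|w)$. Relation \eqref{F} is Young's inequality for $\zeta=\pm\log\frac ab$. The last claim follows from $\lambda\iint_A|g|\le\iint\C(g|w)+\C^*(\lambda)\iint_Aw$ for all $\lambda>0$.
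\end{proof}

We identify lattice functions with functions that are constant on the cubes $k/N+[0,1/N)^d$. Let $\omega^N$ be the function of cube averages of $\omega$, and let $\bar\kappa^N_r=\sigma_r(\omega^N)$. For the $d$ coordinate vectors $e$ put
\[
\Sh_eg=g(\cdot+e/N),\quad\partial^N_eg=N(\Sh_eg-g),\quad\nabla^N=(\partial^N_e)_e,\quad\dv^Nf=\sum_eN(f_e-\Sh_{-e}f_e).
\]
The set $\CE_N$ consists of the triples $(\rho^N,f^N,j^N)$ of time-dependent lattice functions such that $\rho^N\ge0$ is absolutely continuous, the fluxes are integrable, and
\begin{equation}\label{CEN}
\partial_t\rho^N_i+\dv^Nf^N_i=\sum_r\gamma^r_ij^N_r.
\end{equation}
With $v^N_i=\rho^N_i/\omega^N_i$, $u^N_i=(v^N_i)^{1/2}$, and $m^N_{i,e}=\delta_i(\rho^N_i\,\Sh_e\rho^N_i)^{1/2}$, the energy and the dissipation functional are
\begin{align*}
E_N(\rho^N)&=\sum_i\int\omega^N_i\LB(v^N_i),\\
D_N^{[s,t]}&=\ist\sum_{i,e}\Big(\C(Nf^N_{i,e}|N^2m^N_{i,e})+2\delta_i(\omega^N_i\Sh_e\omega^N_i)^{1/2}|\partial^N_eu^N_i|^2\Big)\\
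&\quad+\ist\sum_r\Big(\C(j^N_r|\sigma_r(\rho^N))+2\bar\kappa^N_r\big((u^N)^{\alpha^r}-(u^N)^{\beta^r}\big)^2\Big).
\end{align*}
We put $D_N=D_N^{[0,T]}$ and $L_N=E_N(\rho^N(T))-E_N(\rho^N(0))+D_N$.

A \emph{discrete solution} is an element of $\CE_N$ with
\[
f^N_{i,e}=-\delta_i(\omega^N_i\Sh_e\omega^N_i)^{1/2}\partial^N_ev^N_i,\qquad j^N_r=\bar\kappa^N_r\big((v^N)^{\beta^r}-(v^N)^{\alpha^r}\big).
\]
For arbitrary stoichiometry, discrete solutions satisfy \cite[Thm.~4.3]{HMS25}
\begin{equation}\label{dEDB}
E_N(\rho^N(t))+D_N^{[s,t]}=E_N(\rho^N(s))\qquad(0\le s<t\le T).
\end{equation}
They exist for all nonnegative data, by Peano's theorem, quasi-positivity, and \eqref{dEDB}.

\subsection{Continuous-space gradient system}

We write $v_i=\rho_i/\omega_i$, $u_i=\sqrt{v_i}$, $\sigma_r=\sigma_r(\rho)$, and $S_r=2\bar\kappa_r(u^{\alpha^r}-u^{\beta^r})^2$. With the conventions $0/0=0$ and $y/0=\infty$ for $y>0$, define
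\begin{align*}
\cE(\rho)&=\int h,\qquad h=\sum_i\omega_i\LB(v_i),\\
\cD^{[s,t]}&=\ist\sum_i\Big(\frac{|f_i|^2}{2\delta_i\rho_i}+2\delta_i\omega_i|\nabla u_i|^2\Big)+\sum_r\big(\C(j_r|\sigma_r)+S_r\big),\\
\cL^{[s,t]}&=\cE(\rho(t))-\cE(\rho(s))+\cD^{[s,t]}.
\end{align*}
Again we omit the superscript $[0,T]$.

We call $(\rho,f,j)$ \emph{admissible} if the following hold:
\begin{itemize}
\item $\rho:[0,T]\to L^1(\T;[0,\infty)^I)$ is weakly continuous and $\sup_t\cE(\rho(t))<\infty$;
\item $u\in L^2(0,T;H^1)$ and $|f_i|^2/\rho_i\in L^1(\OT)$;
\item $j\one_{\{|\rho|\le M\}}\in L^1(\OT)$ for all $M$.
\end{itemize}
The last two items follow from the first if $\cD<\infty$. We set $a_i=f_i/\sqrt{\rho_i}\in L^2(\OT)$.

\begin{definition}[Continuity equations]
An admissible triple belongs to $\CE$ if $j\in L^1(\OT)$ and, for all $i$, all $s<t$, and all $\varphi\in C^\infty(\T)$,
\[
\Big[\int\rho_i\varphi\Big]_s^t=\ist f_i\cdot\nabla\varphi+\varphi\sum_r\gamma^r_ij_r.
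\]
Let $\omega$ be Lipschitz, so that $\sqrt{\rho_i}\in L^2(0,T;H^1)$. An admissible triple belongs to $\RCE$ if, for all $s<t$ and all $\xi\in C_c^\infty(\T\times[0,\infty)^I)$,
\begin{equation}\label{RCE}
\Big[\int\xi(x,\rho)\Big]_s^t=\ist\sum_if_i\cdot\nabla\big[\partial_i\xi(x,\rho)\big]+\sum_rj_r\,\gamma^r\cdot\mathrm D\xi(x,\rho).
\end{equation}
Here $\mathrm D=(\partial_i)_{i\in I}$ is the derivative with respect to $\rho$.
\end{definition}

All terms in \eqref{RCE} are integrable, because $f_i$ and $\nabla\rho_i$ are square integrable where $\rho$ is bounded. Identity \eqref{RCE} extends to $\xi=\Xi(x,\omega(x),\rho)$ with $\Xi$ smooth and vanishing for large $\rho$. To see this, replace $\omega$ by $\phi_\eps*\omega$, whose gradient converges boundedly almost everywhere.

\begin{definition}[Solutions]
A curve $\rho$ is a \emph{weak} (respectively \emph{renormalized}) \emph{solution} of \eqref{RDS} if $(\rho,f,j)$ belongs to $\CE$ (respectively $\RCE$) for the fluxes
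\begin{equation}\label{KR}
f_i=-2\delta_i\omega_iu_i\nabla u_i=-\delta_i\omega_i\nabla v_i,\qquad j_r=\bar\kappa_r(v^{\beta^r}-v^{\alpha^r}).
\end{equation}
It is an \emph{EDB solution} in $\CE$ (respectively $\RCE$) if there are fluxes such that $(\rho,f,j)$ lies in this set and $\cL^{[s,t]}=0$ for all $s<t$.
\end{definition}

For products $\xi=\varphi(x)\tilde\xi(\rho)$, whose span is dense in $C^2$, identity \eqref{RCE} with \eqref{KR} is Fischer's formulation \cite[Def.~2]{Fis17} on the torus. We require it at all times rather than at almost all times.

\subsection{Embedding}

The lattice variables $(c,F,J)$ of \cite{HMS25} are the values of $(\rho^N,Nf^N,j^N)$ on the cubes, and the functionals agree. The embedded diffusive flux used there is $\int_0^1f^N_{i,e}(\cdot-\theta e/N)\,\mathrm d\theta$. It has the same weak $L^1$ limit as $f^N_{i,e}$.

\section{Main results}\label{s:main}

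\begin{assumption}
We work under one of the following two alternatives.
\begin{itemize}
\item[(A1)] $\omega$ is Lipschitz and the reactions are arbitrary. We then put $\CE_*=\RCE$.
\item[(A2)] $q_*\le\pc$ and $\omega$ is merely continuous. We then put $\CE_*=\CE$.
\end{itemize}
We write (A2$'$) for (A2) with $q_*<\pc$.
\end{assumption}

Since $q_r\le\frac12|\alpha^r+\beta^r|_1$, condition \eqref{H1} implies (A2), and \eqref{H2} implies (A2$'$). In every dimension, (A2$'$) covers all networks in which each reaction has a side with at most one molecule.

\begin{theorem}[Compactness and lower limit]\label{t:conv}
Assume (A1) or (A2). Let $(\rho^N,f^N,j^N)\in\CE_N$ satisfy
\begin{equation}\label{K}
\sup_N\Big(\sup_tE_N(\rho^N(t))+D_N\Big)<\infty.
\end{equation}
Then there are a subsequence and $(\rho,f,j)\in\CE_*$ such that $\rho^N\to\rho$ in $L^{\pc}(\OT)$, $\rho^N(t)\wto\rho(t)$ in $L^1(\T)$ uniformly in $t$, and
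\[
f^N\wto f,\qquad\frac{j^N_r}{1+\sigma_r(\rho^N)}\wto\frac{j_r}{1+\sigma_r(\rho)}\qquad\text{in }L^1(\OT).
\]
If $q_r\le\pc$, then also $j^N_r\wto j_r$ in $L^1(\OT)$. For all $t$ and all $s<t$,
\[
\liminf_NE_N(\rho^N(t))\ge\cE(\rho(t)),\qquad\liminf_ND_N^{[s,t]}\ge\cD^{[s,t]}.
\]
In particular, $\liminf L_N\ge\cL$ if $E_N(\rho^N(0))\to\cE(\rho(0))$.
\end{theorem}

Let $A_r=\log(v^{\alpha^r}/v^{\beta^r})$ on $\{\sigma_r>0\}$ and $A_r=0$ elsewhere.

\begin{theorem}[Chain rule and energy-dissipation principle]\label{t:chain}
Assume (A1) or (A2$\,'$), and let $(\rho,f,j)\in\CE_*$ with $\cD<\infty$.
\begin{itemize}
\item[(a)] We have $j_rA_r\in L^1(\OT)$ and, for all $s<t$,
\begin{equation}\label{CR}
\cE(\rho(t))-\cE(\rho(s))=\ist\sum_i2\sqrt{\omega_i}\,a_i\cdot\nabla u_i+\sum_rj_rA_r.
\end{equation}
\item[(b)] We have $\cL^{[s,t]}\ge0$, with equality if and only if \eqref{KR} holds a.e.\ in $(s,t)\times\T$.
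\end{itemize}
Moreover, under (A1) every renormalized solution has $\cD<\infty$. Hence the renormalized solutions are exactly the EDB solutions in $\RCE$.
\end{theorem}

\begin{corollary}[Convergence of solutions]\label{c:sol}
Assume (A1) or (A2$\,'$). Let $\rho^N$ be discrete solutions with $\sup_NE_N(\rho^N(0))<\infty$. Then a subsequence converges, as in Theorem~\ref{t:conv}, to an EDB solution $\rho\in C([0,T];L^1)$. It is a renormalized solution under (A1) and a weak solution under (A2$\,'$). For every $s\in(0,T)$,
\[
\sup_{t\in[s,T]}\Big(\|\rho^N(t)-\rho(t)\|_{L^1}+|E_N(\rho^N(t))-\cE(\rho(t))|\Big)\to0,\qquad D_N^{[s,T]}\to\cD^{[s,T]}.
\]
If $E_N(\rho^N(0))\to\cE(\rho(0))$, this also holds for $s=0$.
\end{corollary}

By Jensen's inequality and lower semicontinuity, the last condition holds for the cube averages of any datum of finite energy.

The next result compares the two continuity equations. From now on we fix $\chi\in C^\infty(\R;[0,1])$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

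\begin{theorem}[Distributional form]\label{t:pv}
Assume (A1). Then $\CE\subset\RCE$. Conversely, if $(\rho,f,j)\in\RCE$ and $\cD<\infty$, then for all $i$, all $s<t$, and all $\varphi\in C^\infty(\T)$,
\begin{equation}\label{PV}
\Big[\int\rho_i\varphi\Big]_s^t=\ist f_i\cdot\nabla\varphi+\lim_{M\to\infty}\ist\chi\Big(\frac hM\Big)\varphi\sum_r\gamma^r_ij_r .
\end{equation}
In particular, the triple lies in $\CE$ if $j\in L^1(\OT)$. In any case, every $b\in\R^I$ orthogonal to all $\gamma^r$ gives the local conservation law $\partial_t(b\cdot\rho)+\dv\sum_ib_if_i=0$.
\end{theorem}

\begin{proposition}[Sharpness of $\pc$]\label{p:sharp}
Let $q>\pc$ and consider $q\mathrm X_1\rightleftharpoons q\mathrm X_2$ with $\omega_i=\delta_i=\kappa=1$. There are $(\rho^N,f^N,j^N)\in\CE_N$ satisfying \eqref{K} such that $\|j^N\|_{L^1(\OT)}\to\infty$ and the limit flux of Theorem~\ref{t:conv} is not in $L^1(\OT)$.
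\end{proposition}

\begin{remark}[What is not proved]
For non-Lipschitz $\omega$ we do not treat $q_*>\pc$, nor the chain rule at $q_*=\pc$. As in \cite{HMS25}, we do not construct recovery sequences for general curves, and we do not prove uniqueness. The curves in Proposition~\ref{p:sharp} are not solutions. We do not decide whether the integral in \eqref{PV} converges absolutely for all solutions, which is the open problem recalled in \cite{Fis17}.
\end{remark}

\section{Proof of convergence}\label{s:conv}

In this section we assume \eqref{K}. Constants $C$ depend on this bound and on the data, but not on $N$ or on the truncation level $M\ge16$. We often use the following consequence of Egorov's theorem:
\begin{equation}\label{W}
g^N\wto g\text{ in }L^1,\quad b^N\to b\text{ boundedly a.e.}\quad\Longrightarrow\quad g^Nb^N\wto gb\text{ in }L^1.
\end{equation}

\subsection{Compactness}

The energy bound and the diffusive slope give
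\begin{equation}\label{ap}
\sup_t\int|\rho^N|_1\one_{\{|\rho^N|_1>M\}}\le\frac C{\log M},\qquad\iint|u^N|^2+|\nabla^Nu^N|^2\le C.
\end{equation}
Under (A1) we have $|\nabla^N\sqrt{\omega^N_i}|\le C$, and hence also
\begin{equation}\label{ap2}
\iint|\nabla^N\sqrt{\rho^N}|^2\le C,
\end{equation}
where roots of vectors are taken componentwise.

\begin{lemma}[Equi-integrability]\label{l:ei}
The sequences $|\rho^N|^{\pc}$, $f^N$, and $\hat\jmath^N_r=j^N_r/(1+\sigma_r(\rho^N))$ are equi-integrable on $\OT$. If $q_r\le\pc$, so is $j^N_r$.
\end{lemma}

\begin{proof}
For a lattice function $g\ge0$ let $\tilde g(x)=N^d\int_{[0,1/N)^d}g(x+y)\,\mathrm dy$. Then $\|\tilde g\|_{L^2}\le\|g\|_{L^2}$ and $\|\nabla\tilde g\|_{L^2}\le\|\nabla^Ng\|_{L^2}$. Also $\tilde g\ge2^{-d}g$ on the cubes $k/N+[0,\frac1{2N})^d$. The Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\int|\tilde g|^{2\pc}\le C\|\tilde g\|_{L^2}^{4/d}\|\tilde g\|_{H^1}^2
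\end{equation}
therefore also holds for $g$, with $\nabla^N$ in place of $\nabla$. For $g=(u^N_i-M)_+$ it gives, by \eqref{ap}, the bound $\iint g^{2\pc}\le C(\log M)^{-2/d}$. This proves the first claim.

For the fluxes we apply the last part of Lemma~\ref{l:C}. The mobilities $m^N_{i,e}$ are equi-integrable by \eqref{ap}, and $\iint\C(f^N_{i,e}|m^N_{i,e})\le C$ by \eqref{Cb}. Homogeneity and monotonicity give $\C(\hat\jmath^N_r|1)\le\C(j^N_r|\sigma_r(\rho^N))$.

Finally, let $|\beta^r|_1\le\pc$, say. Then $(v^N)^{\beta^r}$ is equi-integrable, and
\[
\sigma_r(\rho^N)\le C(v^N)^{\beta^r}+C(u^N)^{\beta^r}\big|(u^N)^{\alpha^r}-(u^N)^{\beta^r}\big|.
\]
The last factor is bounded in $L^2(\OT)$ by the reactive slope. So $\sigma_r(\rho^N)$ is equi-integrable, and hence so is $j^N_r$.
\end{proof}

Under (A1) the reaction fluxes cannot be used directly, so we truncate. Put $\chi_M(y)=\chi(\log y/\log M)$ and $\chi_M(0)=1$. This function equals $1$ on $[0,M]$, vanishes on $[M^2,\infty)$, and satisfies
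\begin{equation}\label{chi}
y|\chi_M'(y)|+y^2|\chi_M''(y)|\le C/\log M.
\end{equation}
Define $\Phi=\Phi^M:[0,\infty)^I\to[0,\infty)^I$ by
\[
\Phi_l(\rho)=M+\chi_M(|\rho|_1)(\rho_l-M).
\]
Then $\Phi(\rho)=\rho$ for $|\rho|_1\le M$, and $|\Phi(\rho)|_1\ge M$ otherwise. The derivative $\mathrm D\Phi$ has compact support. Since $|\rho_l-M|\le|\rho|_1$ for $|\rho|_1\ge M$, we have
\begin{equation}\label{Phi}
|\Phi(\rho)-\rho|\le C|\rho|_1\one_{\{|\rho|_1>M\}},\qquad|\mathrm D\Phi|\le C,\qquad|\rho|_1|\mathrm D^2\Phi(\rho)|\le\frac C{\log M}.
\end{equation}

\begin{lemma}[Discrete commutator estimate]\label{l:comm}
Under (A1), the functions
\[
\mathsf r^N(t)=\sum_{i,l,e}\int|f^N_{i,e}|\,\big|\partial^N_e[\partial_i\Phi_l(\rho^N)]\big|
\]
satisfy $\int_0^T\mathsf r^N\,\mathrm dt\le C/\log\log M$ for all $N$.
\end{lemma}

\begin{proof}
We first claim that, for all $c,c'\in[0,\infty)^I$ and $i\in I$,
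\begin{equation}\label{pt}
(c_ic_i')^{1/4}\,|\mathrm D\Phi(c)-\mathrm D\Phi(c')|\le\frac C{\log M}\,|\sqrt c-\sqrt{c'}|.
\end{equation}
We may assume $c_ic'_i>0$. Let $y(\theta)=(1-\theta)\sqrt c+\theta\sqrt{c'}$, and let $y^2$ be its componentwise square, so that $|y^2|_1=|y|^2$. By \eqref{Phi},
\[
\Big|\frac{\mathrm d}{\mathrm d\theta}\mathrm D\Phi(y^2)\Big|\le\frac C{\log M}\,\frac{|y|\,|\sqrt c-\sqrt{c'}|}{|y|^2}\le\frac C{\log M}\,\frac{|\sqrt c-\sqrt{c'}|}{y_i(\theta)}.
\]
The logarithmic mean dominates the geometric mean, so $\int_0^1\mathrm d\theta/y_i(\theta)\le(c_ic_i')^{-1/4}$. This proves \eqref{pt}.

Now let $\zeta=\partial^N_e[\partial_i\Phi_l(\rho^N)]$. By \eqref{Phi} we have $|\zeta|\le2C_0N$ for a constant $C_0$. By \eqref{pt},
\[
m^N_{i,e}\zeta^2\le C(\log M)^{-2}|\partial^N_e\sqrt{\rho^N}|^2.
\]
The second inequality in \eqref{Y}, applied to $\lambda\zeta$, gives
\[
|f^N_{i,e}\zeta|\le\frac1\lambda\C(Nf^N_{i,e}|N^2m^N_{i,e})+\frac\lambda2\cosh(C_0\lambda)\,m^N_{i,e}\zeta^2.
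\]
Choose $\lambda=C_0^{-1}\log\log M$, so that $\cosh(C_0\lambda)\le\log M$. Integrating and using \eqref{K} and \eqref{ap2}, we obtain the bound $C/\lambda+C\lambda/\log M\le C/\log\log M$.
\end{proof}

Set
\[
z^N=\Phi(\rho^N),\qquad G^N_l=\sum_i\partial_i\Phi_l(\rho^N)f^N_i,\qquad g^N_l=\sum_rj^N_r\,\gamma^r\cdot\mathrm D\Phi_l(\rho^N).
\]
For fixed $M$, both $G^N$ and $g^N$ are equi-integrable by Lemma~\ref{l:ei}. We test \eqref{CEN} with $\psi\,\partial_i\Phi_l(\rho^N)$ and use $\partial^N_e(b\psi)=b\,\partial^N_e\psi+\Sh_e\psi\,\partial^N_eb$. For a.e.\ $t$ and all $\psi\in C^1(\T)$ this gives
\begin{equation}\label{trunc}
\Big|\int\psi\,\partial_tz^N_l-\int\big(G^N_l\cdot\nabla^N\psi+g^N_l\psi\big)\Big|\le\|\psi\|_\infty\,\mathsf r^N(t).
\end{equation}

\begin{proposition}[Strong compactness]\label{p:comp}
Along a subsequence, the convergences in Theorem~\ref{t:conv} hold with a weakly continuous $\rho$. Moreover, $\rho^N\to\rho$ a.e., and $\nabla^Nu^N\wto\nabla u$ in $L^2(\OT)$.
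\end{proposition}

\begin{proof}
\emph{Time regularity.} Let $\psi\in C^1(\T)$. Under (A1), we combine \eqref{trunc} and Lemma~\ref{l:comm} with
\begin{equation}\label{zr}
\sup_t\|z^N(t)-\rho^N(t)\|_{L^1}\le C/\log M,
\end{equation}
which follows from \eqref{ap} and \eqref{Phi}. We obtain
\[
\Big|\Big[\int\rho^N_l\psi\Big]_s^t\Big|\le C\|\psi\|_{C^1}\Big(\ist\big(|G^N|+|g^N|\big)+\frac1{\log\log M}\Big).
\]
Choosing first $M$ large and then $t-s$ small, we see that the functions $t\mapsto\int\rho^N_l(t)\psi$ are equicontinuous. Under (A2) the same follows directly from \eqref{CEN} and Lemma~\ref{l:ei}.

The family $\{\rho^N(t)\}_{N,t}$ is equi-integrable. By the Arzel\`a--Ascoli and Dunford--Pettis theorems, a subsequence satisfies $\rho^N(t)\wto\rho(t)$ in $L^1$, uniformly in $t$, and $\rho$ is weakly continuous.

\emph{Space regularity.} For $x,y$ we have $u^N(x+y)=u^N(x+n/N)$ for some $n\in\mathbb Z^d$ with $|n-Ny|_\infty\le1$. So \eqref{ap} gives
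\[
\|u^N(\cdot+y)-u^N\|_{L^2(\OT)}\le C(|y|+1/N).
\]
Since $\rho^N_i=\omega^N_i(u^N_i)^2$ and $\omega^N\to\omega$ uniformly, it follows that
\[
\lim_{\eps\to0}\limsup_N\|\rho^N-\phi_\eps*\rho^N\|_{L^1(\OT)}=0.
\]
For fixed $\eps$ we have $\phi_\eps*\rho^N\to\phi_\eps*\rho$ pointwise and boundedly. Hence $\rho^N\to\rho$ in $L^1(\OT)$, and a.e.\ along a subsequence. By Lemma~\ref{l:ei}, the convergence holds in $L^{\pc}(\OT)$. Thus $u^N\to u$ in $L^2(\OT)$, and summation by parts identifies the weak limit of $\nabla^Nu^N$ as $\nabla u$.

\emph{Fluxes.} By Lemma~\ref{l:ei} we may assume $f^N\wto f$ and $\hat\jmath^N_r\wto\hat\jmath_r$ in $L^1(\OT)$. We define $j_r=(1+\sigma_r(\rho))\hat\jmath_r$. If $q_r\le\pc$, then $(j^N_r)$ is relatively weakly compact, and \eqref{W} identifies every limit point as $j_r$.
\end{proof}

\subsection{Lower limit of dissipation functionals}

Since $\omega_i\LB(\rho_i/\omega_i)=\rho_i\log\rho_i-\rho_i\log\omega_i-\rho_i+\omega_i$, we have
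\begin{equation}\label{EN}
\sup_t|E_N(\rho^N(t))-\cE(\rho^N(t))|\to0.
\end{equation}
The lower limit for the energies follows from the weak lower semicontinuity of $\cE$.

We treat the four parts of $D_N^{[s,t]}$ separately. The diffusive slope is handled by weak lower semicontinuity of the $L^2$ norm, and the reactive slope by Fatou's lemma.

For the rate terms let $\zeta\in L^\infty(\OT)$. Since $m^N_{i,e}\to\delta_i\rho_i$ in $L^1(\OT)$, the second inequality in \eqref{Y} gives
\[
\liminf_N\ist\C(Nf^N_{i,e}|N^2m^N_{i,e})\ge\ist f_{i,e}\zeta-\tfrac12\delta_i\rho_i\zeta^2.
\]
The first inequality in \eqref{Y}, multiplied by $\chi_M(|\rho^N|_1)$, together with \eqref{W} gives
\[
\liminf_N\ist\C(j^N_r|\sigma_r(\rho^N))\ge\ist\chi_M(|\rho|_1)\big(j_r\zeta-\sigma_r\C^*(\zeta)\big).
\]
We take the supremum over $\zeta$, using for each $n$ a pointwise maximizer in $[-n,n]$ and monotone convergence. Then we let $M\to\infty$. This proves $\liminf D_N^{[s,t]}\ge\cD^{[s,t]}$. In particular, $\cD<\infty$ and $(\rho,f,j)$ is admissible.

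\subsection{Closedness of the continuity equation}

\begin{proof}[End of the proof of Theorem~\ref{t:conv}]
Under (A2) all fluxes converge weakly in $L^1$, and we pass to the limit in the linear equation \eqref{CEN}.

Assume (A1). Fix $s<t$ and $\xi$, with $\xi(x,\rho)=0$ for $|\rho|_1\ge M_0$, and let $M>M_0$. Put
\[
\psi^N_l=\phi_\eps*\big[\partial_l\xi(\cdot,\phi_\eps*z^N)\big].
\]
Then $\|\psi^N_l\|_\infty\le\|\mathrm D\xi\|_\infty$, and the classical chain rule gives
\[
\frac{\mathrm d}{\mathrm dt}\int\xi(x,\phi_\eps*z^N)=\sum_l\int\psi^N_l\,\partial_tz^N_l.
\]
We insert \eqref{trunc} and integrate over $(s,t)$. At the two endpoints we replace $z^N$ by $\rho^N$ using \eqref{zr}. This yields
\begin{equation}\label{approx}
\Big|\Big[\int\xi(x,\phi_\eps*\rho^N)\Big]_s^t-\ist\sum_l\big(G^N_l\cdot\nabla^N\psi^N_l+g^N_l\psi^N_l\big)\Big|\le\frac{C\|\mathrm D\xi\|_\infty}{\log\log M}.
\end{equation}
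The right-hand side depends on neither $N$ nor $\eps$.

\emph{Limit $N\to\infty$.} Let $z,G,g,\psi$ be defined from $(\rho,f,j)$ by the same formulas as $z^N,G^N,g^N,\psi^N$. By \eqref{W}, $G^N\wto G$ and $g^N\wto g$ in $L^1(\OT)$. For fixed $\eps$, both $\psi^N\to\psi$ and $\nabla^N\psi^N\to\nabla\psi$ hold boundedly a.e. The endpoint terms converge because $\rho^N(s)\wto\rho(s)$ and $\rho^N(t)\wto\rho(t)$. So \eqref{approx} holds for the limit objects.

\emph{Limit $\eps\to0$.} As $\mathrm D\Phi$ has compact support, we have $G\in L^2(\OT)$ and $z\in L^2(0,T;H^1)$. Hence $\psi_l\to\partial_l\xi(\cdot,z)$ in $L^2(0,T;H^1)$, with a uniform $L^\infty$ bound, and we can pass to the limit.

\emph{Limit $M\to\infty$.} We have $\partial_l\xi(\cdot,z)=\partial_l\xi(\cdot,\rho)$, because $z=\rho$ on $\{|\rho|_1\le M\}$ and $|z|_1\ge M$ elsewhere. This function and its gradient vanish on $\{|\rho|_1>M_0\}$. On the complement we have $G_l=f_l$ and $g_l=\sum_r\gamma^r_lj_r$. Thus the two sides of \eqref{RCE} differ by at most $C\|\mathrm D\xi\|_\infty/\log\log M$. Letting $M\to\infty$ proves \eqref{RCE}.
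\end{proof}

\section{Proof of chain rules}\label{s:chain}

If $\cD<\infty$, then $j_r=0$ a.e.\ on $\{\sigma_r=0\}$, and products with $j_r$ are understood to vanish there. On $\{\sigma_r>0\}$ we have $v_i>0$ whenever $\alpha^r_i+\beta^r_i>0$. There $A_r=\gamma^r\cdot\log v$, where the sum runs over the $i$ with $\gamma^r_i\ne0$.

\begin{lemma}[Integrability of the reaction terms]\label{l:int}
Let $(\rho,f,j)$ be admissible with $\cD<\infty$, and let $\gamma^r_i\neq0$. Then $j_rA_r$ and $j_r\log v_i\,\one_{\{|\rho|\le M\}}$ belong to $L^1(\OT)$ for all $M$. If $q_r<\pc$, then $j_r\log v_i\in L^1(\OT)$.
\end{lemma}

\begin{proof}
We drop the index $r$. By \eqref{F}, $|jA|\le\C(j|\sigma)+S$. For $\lambda>0$ and any index $l$, \eqref{Y} gives
\begin{equation}\label{jlog}
\lambda|j|(\log v_l)_\pm\le\C(j|\sigma)+Cu^\alpha u^\beta\max\{1,u_l^{\pm\lambda}\}\quad\text{on }\{\sigma>0\}.
\end{equation}
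For $l=i$ and $\lambda=\alpha_i+\beta_i$, the last term is bounded where $\rho$ is bounded. This proves the second claim.

Now let $|\beta|_1<\pc$, say. By \eqref{GN} we have $u\in L^{2\pc}(\OT)$. Hence $u^\beta\in L^2$, and $u^\alpha\in L^2$ because $S\in L^1$. For small $\lambda$ we have $u^\beta u_l^\lambda\in L^2$ for all $l$, and $u^\beta u_l^{-\lambda}\in L^2$ if $\beta_l>0$. By \eqref{jlog}, $j(\log v_l)_+\in L^1$ for all $l$, and $j\log v_l\in L^1$ if $\beta_l>0$. Therefore $j\,\alpha\cdot\log v=jA+j\,\beta\cdot\log v$ is integrable. Since the positive parts are already controlled, $j(\log v_l)_-\in L^1$ whenever $\alpha_l>0$.
\end{proof}

\subsection{Chain rule for the renormalized continuity equation}

Assume (A1) and let $(\rho,f,j)\in\RCE$. For $\eps\in(0,1)$ define
\[
h_\eps=\sum_i\omega_i\LB(v_i+\eps),\qquad\ell_i=\partial_ih_\eps=\log(v_i+\eps),\qquad B=\sum_i\ell_if_i.
\]
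Let $W=|a|(1+|u|+|\nabla u|)$, which lies in $L^1(\OT)$. We have
\begin{equation}\label{grads}
\nabla h_\eps=\sum_i\big(2\omega_iu_i\ell_i\nabla u_i+\LB(v_i+\eps)\nabla\omega_i\big),\qquad f_i\cdot\nabla\ell_i=\frac{2\sqrt{\omega_i}\,v_i}{v_i+\eps}\,a_i\cdot\nabla u_i.
\end{equation}

\begin{lemma}[Bounds at high energy density]\label{l:high}
On $\{h_\eps\ge3\}$ we have, uniformly in $\eps$,
\begin{gather*}
|\rho|\le\frac{Ch_\eps}{\log h_\eps},\qquad|B|\le CW\log h_\eps,\qquad|B||\nabla h_\eps|\le CWh_\eps\log h_\eps,\\
|f||\nabla h_\eps|+|B||\nabla\rho|\le CWh_\eps.
\end{gather*}
\end{lemma}

\begin{proof}
We have $v_i\log v_i\le Ch_\eps$. Distinguishing whether or not $v_i\le\sqrt{h_\eps}$ gives $1+|u|^2\le Ch_\eps/\log h_\eps$. If $v_i\le1$, then $|u_i\ell_i|\le C$. Otherwise $0\le\ell_i\le C\log h_\eps$. Hence
\[
\Lambda:=\max_i|u_i\ell_i|\le C(1+|u|)\log h_\eps,\qquad\Lambda^2\le Ch_\eps\log h_\eps,\qquad\Lambda|u|\le Ch_\eps.
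\]
The claims now follow from $|B|\le C|a|\Lambda$, $|f|\le C|a||u|$, $|\nabla h_\eps|\le C(\Lambda|\nabla u|+h_\eps)$, and $|\nabla\rho|\le C|u|(|\nabla u|+|u|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chain}(a) under (A1)]
Let $\theta_M(y)=\int_0^y\chi_M$. The function $\xi=\theta_M(h_\eps)-\theta_M(M^2)$ is a smooth function of $(\omega(x),\rho)$ that vanishes for large $\rho$. So \eqref{RCE} gives
\begin{equation}\label{theta}
\Big[\int\theta_M(h_\eps)\Big]_s^t=\ist\chi_M(h_\eps)\Big(\sum_if_i\cdot\nabla\ell_i+\sum_rj_r\,\gamma^r\cdot\ell\Big)+\chi_M'(h_\eps)B\cdot\nabla h_\eps.
\end{equation}
The derivative $\chi_M'$ is supported in $[M,M^2]$, where \eqref{chi} gives $|\chi_M'(y)|\le C/(y\log y)$. By Lemma~\ref{l:high}, the last term in \eqref{theta} is at most $CW\one_{\{h_\eps\ge M\}}$ in modulus.

Let $\eps\to0$. The diffusive term is dominated by $CW$, by \eqref{grads}. In the reaction term, $\rho$ is bounded on the support of $\chi_M(h_\eps)$, uniformly in $\eps$, and $|\ell_i|\le|\log v_i|+\log2$. So Lemma~\ref{l:int} provides an integrable majorant. We obtain
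\[
\Big|\Big[\int\theta_M(h)\Big]_s^t-\ist\chi_M(h)\Big(\sum_i2\sqrt{\omega_i}\,a_i\cdot\nabla u_i+\sum_rj_rA_r\Big)\Big|\le C\iint W\one_{\{h\ge M\}}.
\]
Since $j_rA_r\in L^1$ and $0\le\theta_M(h)\le h$, dominated convergence as $M\to\infty$ gives \eqref{CR}.
\end{proof}

\subsection{Chain rule for continuous reference densities}

Mollification in space does not commute with division by a rough $\omega$, so here we mollify in time first. We use Jensen's inequality in the following form. For any mollification $K$ and any $y\ge0$,
\begin{equation}\label{J}
|Kg|^2/Ky\le K(|g|^2/y).
\end{equation}
If $|g|^2/y\in L^1$, the left-hand sides are therefore equi-integrable.

\begin{proof}[Proof of Theorem~\ref{t:chain}(a) under (A2$\,'$)]
Fix a species $i$, drop its index, and put $g=\sum_r\gamma^r_ij_r\in L^1(\OT)$. Let $\eta\in C^1([0,\infty))$ be bounded with $|y\eta'(y)|\le1$, and let $H(y)=\int_1^y\eta$. We claim that
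\begin{equation}\label{sep}
\Big[\int\omega H(v)\Big]_s^t=\ist\eta'(v)\nabla v\cdot f+\eta(v)g.
\end{equation}

Given $\nu>0$, choose smooth positive $v_\pm$ with $\|v_--v(s)\|_{L^1}+\|v_+-v(t)\|_{L^1}\le\nu$. Redefine $v$ as $v_-$ before time $s$ and as $v_+$ after time $t$, and set $f$ and $g$ to zero there. Then
\[
\omega\,\partial_tv+\dv f=g+\mu\quad\text{on }\R\times\T,
\]
where $\mu$ is a measure of mass at most $C\nu$, carried by the times $s$ and $t$, with $L^1$ densities in space.

Let the superscript $\tau<1$ denote mollification in time. Then $v^\tau$ is $C^1$ in time with values in $L^1$, and $\dv f^\tau=g^\tau+\mu^\tau-\omega\partial_tv^\tau\in L^1$. Hence
\begin{equation}\label{sep2}
\int\omega\big(H(v_+)-H(v_-)\big)=\int_{s-1}^{t+1}\!\!\int\eta(v^\tau)\big(g^\tau+\mu^\tau-\dv f^\tau\big).
\end{equation}
For $V=\phi_\eps*v^\tau$ and $F=\phi_\eps*f^\tau$ we have $-\int\eta(V)\dv F=\int\eta'(V)\nabla V\cdot F$. The integrand on the right is bounded by $(|\nabla V|^2+|F|^2)/V$. By \eqref{J}, this bound is equi-integrable on $(s-1,t+1)\times\T$, uniformly in $\eps$ and $\tau$.

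By Vitali's theorem we may let $\eps\to0$. This replaces $-\eta(v^\tau)\dv f^\tau$ by $\eta'(v^\tau)\nabla v^\tau\cdot f^\tau$ in \eqref{sep2}. For the same reason we may then let $\tau\to0$. The term with $\mu^\tau$ is at most $C\nu\|\eta\|_\infty$, and $H$ is Lipschitz. So $\nu\to0$ proves \eqref{sep}.

Now take $\eta(y)=\log\frac{y+\eps}{1+\eps y}$ with $\eps\in(0,1)$. Then $0\le y\eta'\le1$, $|\eta(y)|\le|\log y|$, and $0\le H\le\LB$. As $\eps\to0$, we have $y\eta'\to1$ and $\eta\to\log$ on $(0,\infty)$, and $H\to\LB$. By the last part of Lemma~\ref{l:int}, dominated convergence applies to \eqref{sep}. Summing over $i$ gives \eqref{CR}.
\end{proof}

\subsection{Energy-dissipation principle and convergence of solutions}

\begin{proof}[End of the proof of Theorem~\ref{t:chain}]
By \eqref{CR},
\[
\cL^{[s,t]}=\ist\sum_i\frac1{2\delta_i}\big|a_i+2\delta_i\sqrt{\omega_i}\nabla u_i\big|^2+\sum_r\big(\C(j_r|\sigma_r)+S_r+j_rA_r\big).
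\]
Since $\nabla u_i=0$ a.e.\ on $\{u_i=0\}$, the $i$-th term vanishes a.e.\ exactly when $f_i$ is given by \eqref{KR}. On $\{\sigma_r>0\}$, \eqref{F} shows that the $r$-th term is nonnegative and vanishes exactly when $j_r$ is given by \eqref{KR}. On $\{\sigma_r=0\}$ we have $j_r=0$, so the term equals $S_r$. It vanishes exactly when $v^{\alpha^r}=v^{\beta^r}$, which is again \eqref{KR}. This proves (b).

Now assume (A1) and let $\rho$ be a renormalized solution. Identity \eqref{theta} and the bound on its last term did not use $\cD<\infty$. With $(s,t)=(0,T)$ they give
\[
\limsup_{\eps\to0}\sum_r\iint\chi_M(h_\eps)\,\bar\kappa_r(v^{\alpha^r}-v^{\beta^r})\,(\alpha^r-\beta^r)\cdot\ell\le\cE(\rho(0))+C\|W\|_{L^1}.
\]
For fixed $M$ the integrands are bounded below uniformly in $\eps$. Indeed, where $v$ is bounded, $\ell_i$ is bounded above, and $v^\alpha\alpha_i\ell_i$ is bounded for any exponent vector $\alpha$. We apply Fatou's lemma for $\eps\to0$ and then for $M\to\infty$. It shows that
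\[
P_r=\bar\kappa_r(v^{\alpha^r}-v^{\beta^r})(\log v^{\alpha^r}-\log v^{\beta^r})\in[0,\infty]
\]
is integrable, where $P_r=0$ if both monomials vanish. Wherever $P_r$ is finite, it equals $\C(j_r|\sigma_r)+S_r$ by \eqref{F}. Hence $\cD<\infty$, and (b) shows that $\rho$ is an EDB solution. The converse is immediate from (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sol}]
By \eqref{dEDB}, Theorem~\ref{t:conv} applies. Let $e_N(t)=E_N(\rho^N(t))$ and $e(t)=\cE(\rho(t))$. The functions $e_N$ are non-increasing, and $e$ is continuous on $[0,T]$ by \eqref{CR}. Convergence in $L^{\pc}(\OT)$ and \eqref{EN} give $e_N\to e$ in $L^1(0,T)$. By monotonicity, the convergence is pointwise on $(0,T)$. It also holds at $T$, because for $t<T$
\[
e(T)\le\liminf e_N(T)\le\limsup e_N(T)\le e(t).
\]
By monotonicity again, it is uniform on $[s,T]$ for $s>0$, and on $[0,T]$ if $e_N(0)\to e(0)$. For such $s$,
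\[
\cD^{[s,T]}\le\lim D_N^{[s,T]}=e(s)-e(T)\le\cD^{[s,T]},
\]
by Theorem~\ref{t:conv}, \eqref{dEDB}, and Theorem~\ref{t:chain}(b). So equality holds throughout, and \eqref{KR} holds a.e.\ in $\OT$. By Theorem~\ref{t:chain}(b), $\rho$ is an EDB solution on all of $[0,T]$.

Finally, weak $L^1$ convergence together with convergence of $\cE$ to a finite limit value $\cE(\rho(t))$ implies strong convergence. This follows from lower semicontinuity at the midpoints and from
\[
\LB(y)+\LB(y')-2\LB\Big(\frac{y+y'}2\Big)\ge\frac{(y-y')^2}{4(y+y')}.
\]
We apply this to $\rho(t_N)$ and to $\rho^N(t_N)$ for $t_N\to t$. It gives the strong continuity of $\rho$ and the uniform convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pv}]
Let $(\rho,f,j)\in\CE$. Its spatial mollification $(\rho^\eps,f^\eps,j^\eps)$ satisfies \eqref{RCE} by the classical chain rule. As $\xi$ has compact support, the quadratic terms obey
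\[
|\partial_i\partial_l\xi(x,\rho^\eps)|\,|f^\eps_i||\nabla\rho^\eps_l|\le C\big(|f^\eps_i|^2/\rho^\eps_i+|\nabla\rho^\eps_l|^2/\rho^\eps_l\big).
\]
They are equi-integrable by \eqref{J}. Letting $\eps\to0$ gives $(\rho,f,j)\in\RCE$.

For the converse put $X=\chi(h_\eps/M)$, $X'=M^{-1}\chi'(h_\eps/M)$, and $X''=M^{-2}\chi''(h_\eps/M)$. With $\xi=\varphi\rho_iX$, identity \eqref{RCE} becomes
\[
\Big[\int\varphi\rho_iX\Big]_s^t=\ist X\Big(f_i\cdot\nabla\varphi+\varphi\sum_r\gamma^r_ij_r\Big)+\varphi\rho_iX'\sum_rj_r\,\gamma^r\cdot\ell+Z,
\]
where
\[
Z=X'\Big(\varphi f_i\cdot\nabla h_\eps+B\cdot\nabla(\varphi\rho_i)+\varphi\rho_i\sum_lf_l\cdot\nabla\ell_l\Big)+X''\varphi\rho_iB\cdot\nabla h_\eps.
\]
We have $h_\eps|X'|+h_\eps^2|X''|\le C\one_{\{h_\eps\ge M\}}$. So Lemma~\ref{l:high} and \eqref{grads} give
\[
|Z|\le C\|\varphi\|_{C^1}W\one_{\{h_\eps\ge M\}},\qquad|\rho_iX'|\le C\one_{\{h_\eps\ge M\}}.
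\]
Let $\eps\to0$, using Lemma~\ref{l:int} as after \eqref{theta}. The last two terms then contribute at most
\[
C\|\varphi\|_{C^1}\iint\Big(W+\sum_r|j_rA_r|\Big)\one_{\{h\ge M\}},
\]
which tends to $0$ as $M\to\infty$. The terms with $\rho_i\varphi$ and $f_i\cdot\nabla\varphi$ converge by dominated convergence. Hence the limit in \eqref{PV} exists and has the stated value.
\end{proof}

\appendix
\section{A non-integrable limit flux: Proof of Proposition~\ref{p:sharp}}

\emph{The concentrations.} Let $b=(d+2)/q$, so that $b<d$. Let $\varrho\ge1$ solve the heat equation on $\T$ with datum $1+\operatorname{dist}(x,0)^{-b}$, which has finite energy. For small $t$ we have $\varrho\ge ct^{-b/2}$ on the ball of radius $\sqrt t$ about $0$. Hence $\int\varrho(t)^q\ge c'/t$ and $\iint\varrho^q=\infty$. As $\varrho$ is smooth for $t>0$, there are times $T=t_0>t_1>\dots\to0$ such that the integral of $\varrho^q$ over $U_n=(t_n,t_{n-1})\times\T$ equals $2^n$.

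\emph{The fluxes.} For integers $\nu_n$ put
\[
g_n=\one_{U_n}\,2^{-n}\varrho^q\,\frac{\sin(2\pi\nu_nx_1)}{2\pi\nu_n}\,e_1,\qquad j_n=\dv g_n.
\]
As $\nu_n\to\infty$ we have $\iint|j_n|\to2/\pi$, $\iint j_n^2/\varrho^q\to2^{-n-1}$, and $\iint|g_n|^2\to0$. We fix $\nu_n$ so large that
\[
\iint|j_n|\ge\tfrac12,\qquad\iint\big(|g_n|^2+j_n^2/\varrho^q\big)\le2^{-n}.
\]
Then $j=\sum_nj_n$ is not integrable.

\emph{Discretization.} Let $\varrho^N\ge1$ solve the discrete heat equation, starting from the cube averages of $\varrho(0)$. By \eqref{dEDB}, its energy and dissipation are bounded. By Corollary~\ref{c:sol} without reactions and uniqueness for the heat equation, $\varrho^N\to\varrho$ in $L^1(\OT)$.

Let $g^{N,n}$ be the function of cube averages of $g_1+\dots+g_n$. For fixed $n$, both $g^{N,n}$ and $\dv^Ng^{N,n}$ converge uniformly as $N\to\infty$. Since $\varrho^N\ge1$, dominated convergence lets us choose $n(N)\to\infty$ so slowly that $g^N=g^{N,n(N)}$ and $j^N=\dv^Ng^N$ satisfy, for large $N$,
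\[
\iint\big(|g^N|^2+(j^N)^2/(\varrho^N)^q\big)\le2.
\]
Define
\[
\rho^N=(\varrho^N,\varrho^N),\qquad f^N_1=-\nabla^N\varrho^N+qg^N,\qquad f^N_2=-\nabla^N\varrho^N-qg^N.
\]
Since $\gamma=(q,-q)$, the triple $(\rho^N,f^N,j^N)$ lies in $\CE_N$. Its reactive slope vanishes, and we have $\sigma(\rho^N)=(\varrho^N)^q$ and $m^N_{i,e}\ge1$. So \eqref{Cb} yields \eqref{K}.

Finally, $j^N\to j$ uniformly on $(\tau,T)\times\T$ for every $\tau>0$. Hence $j$ is the limit flux of Theorem~\ref{t:conv}, and $\|j^N\|_{L^1(\OT)}\to\infty$ by Fatou's lemma.\qed

\end{document}
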